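\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Supersaturation for the Lov\'asz--Kneser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz proved that if the $k$-subsets of $[n]$ are coloured with $q\le n-2k+1$ colours, then two disjoint sets receive the same colour. We study how many such pairs there must be, which is the problem of finding the maximum $q$-cut of the Kneser graph. We determine this number asymptotically for every fixed $k$ and every $q$ with $n-q\to\infty$, and more generally whenever $qk^2=o(n(n-q))$. The answer changes form at $q=n/k$, beyond which the eigenvalue bound gives no information. When $q\to\infty$ and $q\le n/k$, we also show that in a near-optimal colouring the colour of almost every set is determined by its first element in some ordering of $[n]$.
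\end{abstract}

\maketitle

\section{Introduction}

The Kneser graph $KG(n,k)$ is the subject of two of the best-known theorems on set systems. Its vertices are the $k$-subsets of $[n]$, and two sets are adjacent when they are disjoint. For $n\ge 2k$, Erd\H{o}s, Ko and Rado~\cite{EKR} showed that no independent set is larger than a \emph{star}, the family of all sets containing a given element. Lov\'asz~\cite{Lov78} proved Kneser's conjecture that the chromatic number is $n-2k+2$.

Each of these theorems forces a single disjoint pair, and the associated supersaturation problem asks how many pairs are really forced. For the Erd\H{o}s--Ko--Rado Theorem this question goes back to Ahlswede~\cite{Ahl}, and has been well studied; see~\cite{BDLST,BL,DGS}. We consider it for the theorem of Lov\'asz. Let $m(n,k,q)$ be the least number of monochromatic edges in a $q$-colouring of the vertices of $KG(n,k)$. If
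\[ E_n=\frac12\binom nk\binom{n-k}{k} \]
denotes the total number of edges, then $E_n-m(n,k,q)$ is the size of a maximum $q$-cut.

The problem of determining $m(n,k,q)$ has been raised at both ends of the range of $q$. In 1987, Poljak and Tuza~\cite{PT} studied $q=2$, and gave the answer when $k=2$ or $n\le(4.3+o(1))k$. Their conjecture for the general case was disproved by Bollob\'as and Leader~\cite{BL}. Kiselev and Kupavskii~\cite[Problem~7]{KK1} asked for the value when $q=n-2k+1$. Between these extremes, the best estimate we know of is the eigenvalue bound of van Dam and Sotirov~\cite{vDS} and Nikiforov~\cite{Nik}, which gives
\begin{equation}\label{eq:eig}
m(n,k,q)\ge\left(\frac1q-\Big(1-\frac1q\Big)\frac{k}{n-k}\right)E_n .
\end{equation}
A random colouring shows that the leading term is correct when $q=o(n/k)$. However, \eqref{eq:eig} is vacuous once $q\ge n/k$. From this point on an average colour class is no larger than a star, so its size does not force any disjoint pairs. One can instead apply Lov\'asz's theorem to every $(q+2k-1)$-subset of $[n]$, but for fixed $k$ and $q$ linear in $n$ this yields only a constant number of edges.

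The usual proper colouring of $KG(n,k)$ looks only at the least element of a set. It is natural to try the same rule with fewer colours.

\begin{defn}[Lexicographic colourings]
A $q$-colouring of $\binom{[n]}{k}$ is \emph{lexicographic} if there are a linear ordering of $[n]$ and a map $g:[n]\to[q]$ such that every set $A$ has colour $g(\min A)$.
\end{defn}

We show that suitably chosen lexicographic colourings are asymptotically optimal. Throughout, $k\ge2$ and $q<n$ may depend on $n$, and $n\to\infty$. Our first result covers the range $q\le n/k$, with no further restriction on $k$.

\begin{theorem}\label{thm:few}
If $q\to\infty$ and $q\le n/k$, then
\[ m(n,k,q)=\left(\frac1q-(1+o(1))\frac{k^2}{(2k-1)n}\right)E_n . \]
\end{theorem}

Thus \eqref{eq:eig} overestimates the possible gain over a random colouring by a factor of $2-1/k$. When there are more colours, it is best to spend them on stars, one at a time, until the colours and elements that remain are in the ratio $1:k$.

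\begin{theorem}\label{thm:many}
Suppose that $q\ge n/k$ and $qk^2=o(n(n-q))$, and let $\nu=\big\lfloor\frac{k(n-q)}{k-1}\big\rfloor$. Then
\[ m(n,k,q)=(1+o(1))\frac{k(k-1)}{(2k-1)\nu}\,E_\nu . \]
\end{theorem}

The second hypothesis says that $q=o(n^2/k^2)$ when $q\le n/2$, and that $k^2=o(n-q)$ when $q\ge n/2$. For fixed $k$ it asks only that $n-q\to\infty$, and we obtain
\[ m(n,k,q)=(1+o(1))\frac{k(k-1)}{2(2k-1)(k!)^2}\left(\frac{k(n-q)}{k-1}\right)^{2k-1}\qquad\text{for }q\ge n/k . \]
For example, if $q\ge n/2$ and $n-q\to\infty$, the least number of monochromatic pairs of disjoint edges in a $q$-edge-colouring of $K_n$ is $(\frac23+o(1))(n-q)^3$.

Our last result describes the colourings that come close to the bound in Theorem~\ref{thm:few}.

\begin{theorem}\label{thm:structure}
Suppose that $q\to\infty$ and $q\le n/k$. Any $q$-colouring of $KG(n,k)$ with at most $m(n,k,q)+o(kE_n/n)$ monochromatic edges agrees with a lexicographic colouring on all but $o\big(\binom nk\big)$ sets.
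\end{theorem}

\medskip
\noindent\textbf{Outline and notation.} In Section~\ref{sec:single} we bound the number of disjoint pairs in one family in terms of the stars it contains. Theorems~\ref{thm:few} and~\ref{thm:structure} are proved in Section~\ref{sec:few}, and Theorem~\ref{thm:many} in Section~\ref{sec:many}. Section~\ref{sec:concluding} discusses the cases we leave open.

For a ground set $X$ of size $x$, we write $N_x=\binom xk$ and $D_x=\binom{x-k}{k}$ for the order and degree of the Kneser graph on $\binom Xk$, so that $E_x=N_xD_x/2$. We set $p=k/x$ and let $\mu$ be the uniform probability measure on $\binom Xk$. Given $\mc F\subseteq\binom Xk$, we let $\sigma(\mc F)$ be the number of disjoint pairs in $\mc F$ divided by $E_x$. When the family is clear from context, $f$ denotes $\mu(\mc F)$, and $\delta_i$ denotes the proportion of the $k$-sets containing $i$ that belong to $\mc F$. Finally,
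\[ w_i=w_i(x)=\binom{x-i}{k-1}\Big/N_x \]
is the measure of the family of $k$-subsets of $[x]$ with least element $i$.

\section{Disjoint pairs in a single family}\label{sec:single}

In this section we show that a sparse family can have fewer disjoint pairs than a random one only to the extent that it contains large parts of stars. We begin with some standard facts.

\subsection{The Kneser graph}

We have $p=w_1\ge w_2\ge\dots$ and $\sum_iw_i=1$. For $i\le x-k+1$,
\begin{equation}\label{eq:wi}
w_i=p\prod_{l=1}^{k-1}\Big(1-\frac{i-1}{x-l}\Big),
\end{equation}
and the later terms vanish. Hence $w_i/p$ lies between $(1-\frac{i-1}{x-k})^{k-1}$ and $(1-\frac{i-1}{x})^{k-1}$. Comparison with an integral gives $\frac{x-k}{2k-1}\le\sum_i(w_i/p)^2\le\frac{x}{2k-1}+1$, and so
\begin{equation}\label{eq:squares}
\sum_iw_i(x)^2=(1+o(1))\frac{k^2}{(2k-1)x}\qquad\text{when }k=o(x).
\end{equation}

As in the proofs of the removal lemmas in~\cite{DT} and~\cite{BDLST}, we separate the contribution of the least eigenvalue from that of the rest of the spectrum. Define
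\[ V(\mc F)=p\sum_{i\in X}(\delta_i-f)^2 . \]

\begin{lemma}\label{lem:spectral}
For $1\le k<x$, every $\mc F\subseteq\binom Xk$ satisfies $V(\mc F)\le f$. If $p\le1/100$, then
\[ \sigma(\mc F)\ge f^2-pV(\mc F)-4p^2f . \]
\end{lemma}

\begin{proof}
Let $U$ be the space of functions $A\mapsto\sum_{i\in A}b_i$ with $\sum_ib_i=0$, and put $\kappa=\frac{x-1}{x-k}\ge1$. In $L^2(\mu)$, such a function has squared norm $(p/\kappa)\sum_ib_i^2$, and its inner product with the indicator of $\mc F$ is $p\sum_ib_i(\delta_i-f)$. The projection of the indicator onto $U$ therefore has $b_i=\kappa(\delta_i-f)$, and its squared norm is $\kappa V(\mc F)$. This is at most $f$, which proves the first assertion.

Let $\rho=p/(1-p)$. The adjacency matrix of the Kneser graph, divided by $D_x$, has eigenvalues $(-1)^j\prod_{l=0}^{j-1}\frac{k-l}{x-k-l}$ for $0\le j\le k$, and the eigenspaces for $j=0$ and $j=1$ are the constants and $U$; see~\cite{Lov79}. The eigenvalues with $j\ge2$ have absolute value at most $\rho^2$. Thus $\sigma(\mc F)\ge f^2-\rho\kappa V(\mc F)-\rho^2f$. To finish, note that $\rho\kappa\le p/(1-p)^2\le p+\frac52p^2$ and $\rho^2\le\frac32p^2$.
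\end{proof}

\subsection{A level-one inequality}

Next we show that elements of low degree contribute little to $V(\mc F)$. This is an inequality of the type known for global functions (see~\cite{KLM}), and we prove the version we need by Bennett's method~\cite{Ben}. Since $(e^u-1-u)/u^2$ is increasing on $\mathbb R$, for all $\lambda,\eta>0$ we have
\begin{equation}\label{eq:bennett}
e^{\lambda b}\le1+\lambda b+(b/\eta)^2e^{\lambda\eta}\qquad\text{whenever }b\le\eta .
\end{equation}

\begin{lemma}\label{lem:levelone}
Let $\mc F\subseteq\binom Xk$ be non-empty, let $\eta>ef$, and let $I=\{i\in X:\delta_i\le\eta\}$. Then
\[ p\sum_{i\in I}(\delta_i-f)^2\le\eta f\,\frac{\ln(1/f)}{\ln(\eta/(ef))} . \]
\end{lemma}

\begin{proof}
Call the left-hand side $v$. Set $b_i=\delta_i-f$ for $i\in I$ and $b_i=0$ otherwise, and let $Z=\sum_{i\in A}b_i-p\sum_{i\in X}b_i$, where $A$ is a uniformly random $k$-set. By Maclaurin's inequality,
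\[ \E\prod_{i\in A}e^{\lambda b_i}\le\Big(\frac1x\sum_ie^{\lambda b_i}\Big)^k\le\exp\Big(p\sum_i(e^{\lambda b_i}-1)\Big), \]
so \eqref{eq:bennett} gives $\E e^{\lambda Z}\le\exp(ve^{\lambda\eta}/\eta^2)$. On the other hand,
\[ \E[Z\mid A\in\mc F]=\sum_ib_i\Big(\frac{p\delta_i}{f}-p\Big)=\frac vf, \]
so $\E e^{\lambda Z}\ge fe^{\lambda v/f}$ by Jensen's inequality. Comparing the two bounds at $\lambda=\ln(\eta/f)/\eta$ yields $\frac{v}{\eta f}(\ln(\eta/f)-1)\le\ln(1/f)$.
\end{proof}

\subsection{Extracting stars}

For $L>0$ and $a\ge0$, let
\[ \phi_L(a)=a^2-\max\{a-L,0\}^2=\begin{cases}a^2&\text{if }a\le L,\\ 2La-L^2&\text{if }a\ge L.\end{cases} \]
This function is convex and increasing with $\phi_L(0)=0$, and hence superadditive. In our applications, $L$ will be the measure of a typical non-star colour class in the extremal colouring.

\begin{lemma}\label{lem:stars}
For every $\ep>0$ there is $p_0>0$ for which the following is true whenever $p\le p_0$ and $0<L\le p_0$. Every $\mc F\subseteq\binom Xk$ has pairwise disjoint subfamilies $\mc F^i$, $i\in X$, such that all members of $\mc F^i$ contain $i$, and
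\[ \sigma(\mc F)\ge2Lf-L^2-\sum_{i\in X}\phi_L\big(\mu(\mc F^i)\big)-\ep pf . \]
\end{lemma}

\begin{proof}
Let $\eta=\min\{\ep,1\}/20$, $\alpha=\eta^4/4$ and $p_0=\alpha/8$. If $f>\alpha$, Lemma~\ref{lem:spectral} gives
\[ \sigma(\mc F)-2Lf+L^2\ge(f-L)^2-2pf\ge f^2/4-2pf\ge0, \]
and we may take every $\mc F^i$ to be empty. The same choice works if $f=0$.

Now suppose $0<f\le\alpha$, and let $H=\{i:\delta_i>\eta\}$. Since $p|H|\eta^2/4\le V(\mc F)\le f$, we have $p|H|\le\eta^2$. For $i\in H$ let $\mc F^i=\{A\in\mc F:A\cap H=\{i\}\}$, and let $\mc F^i$ be empty for $i\notin H$. Write $a_i=\mu(\mc F^i)$. A random $k$-set containing $i$ contains another element of $H$ with probability at most $p|H|$, so
\[ a_i\ge p(\delta_i-\eta^2)\ge(1-\eta)p\delta_i\qquad\text{for }i\in H. \]
As $f\le(\eta/e)^2$, Lemma~\ref{lem:levelone} shows that the elements outside $H$ contribute at most $2\eta f$ to $V(\mc F)$. Using $a_i\le p$ and $\sum_ia_i\le f$, we obtain
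\[ pV(\mc F)\le\sum_{i\in H}(p\delta_i)^2+2\eta pf\le(1+3\eta)\sum_ia_i^2+2\eta pf\le\sum_ia_i^2+5\eta pf . \]
Lemma~\ref{lem:spectral} now gives $\sigma(\mc F)\ge f^2-\sum_ia_i^2-\ep pf$.

It remains to check that $(f-L)^2\ge\sum_i\max\{a_i-L,0\}^2$. This is clear if no $a_i$ exceeds $L$, and otherwise follows from $f-L\ge\sum_i\max\{a_i-L,0\}$.
\end{proof}

When we apply the lemma to all classes of a colouring, the resulting partial stars are disjoint, so they cannot all be large. We exploit this by majorisation, as Bavarian et al.~\cite{BGHKRS} did in proving that min-wise sampling is optimal.

\begin{cor}\label{cor:partition}
Let $\ep$, $p$ and $L$ be as in Lemma~\ref{lem:stars}. If $\mc F_1,\dots,\mc F_r\subseteq\binom Xk$ are pairwise disjoint, then
\[ \sum_{c=1}^r\sigma(\mc F_c)\ge2L\sum_{c=1}^r\mu(\mc F_c)-rL^2-\sum_{i=1}^x\phi_L(w_i)-\ep p . \]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:stars} to each $\mc F_c$, put $u_i=\sum_c\mu(\mc F_c^i)$, and identify $X$ with $[x]$ so that $u_1\ge u_2\ge\dots$. The families $\mc F_c^i$ with $i\le t$ are pairwise disjoint and consist of sets meeting $[t]$. Hence
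\begin{equation}\label{eq:major}
u_1+\dots+u_t\le w_1+\dots+w_t\qquad\text{for every }t.
\end{equation}
The numbers $\phi_L'(u_i)$ are non-negative and non-increasing, so convexity and summation by parts give
\[ \sum_i\big(\phi_L(w_i)-\phi_L(u_i)\big)\ge\sum_i\phi_L'(u_i)(w_i-u_i)\ge0 . \]
By superadditivity, $\sum_{c,i}\phi_L(\mu(\mc F_c^i))\le\sum_i\phi_L(u_i)\le\sum_i\phi_L(w_i)$, and the result follows.
\end{proof}

\section{Supersaturation for few colours}\label{sec:few}

In this section we assume that $q\to\infty$ and $q\le n/k$. The ground set is $[n]$, so $p=k/n\le1/q$ tends to zero.

\subsection{The construction}

A good lexicographic colouring should have classes of nearly equal size. We therefore need to pack items of sizes $w_1,\dots,w_n$ evenly into $q$ bins, even when the largest items nearly fill a bin. We use the following weak form of the perfect packing theorem of Coffman et al.~\cite{Cof}.

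\begin{lemma}\label{lem:staircase}
For all integers $1\le J\le M$, some positive number of copies of $\{1,\dots,J\}$ can together be partitioned into groups with sum $M$.
\end{lemma}

\begin{proof}
We use induction on $M+J$. If $2J\ge M$, then in two copies of $\{M-J,\dots,J\}$ we can pair each $j$ with $M-j$, ignoring zeros. The remaining set $\{1,\dots,M-J-1\}$ is either empty or covered by the induction hypothesis. If $2J<M$, then induction provides one partition into groups with sum $M-J$, and another into groups with sum $J$. Repeat each of them so that they have equally many groups, and merge the groups in pairs.
\end{proof}

\begin{lemma}\label{lem:packing}
There is a map $g:[n]\to[q]$ whose loads $f_c=\sum_{g(i)=c}w_i$ satisfy $\sum_c(f_c-1/q)^2=o(p)$.
\end{lemma}

\begin{proof}
By passing to subsequences we may assume that $qp\to\alpha\in[0,1]$. If $\alpha=0$, place each item in turn in a bin of least load. Any two loads then differ by at most $p$, and the sum is at most $qp^2=o(p)$.

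Suppose that $\alpha>0$. Fix an integer $M$, let $h=1/(qM)$, and say that item $i$ has \emph{type} $\lfloor w_i/h\rfloor\le M$. The piecewise linear interpolation of $i\mapsto w_i$ on $[1,n-k+2]$ is convex and decreases strictly to $0$. If $\ell_j$ is the length of the interval on which its values lie in $[jh,(j+1)h)$, then $\ell_1\ge\dots\ge\ell_M$, and there are $\lfloor\ell_j\rfloor$ or $\lfloor\ell_j\rfloor+1$ items of type $j\ge1$. So all but at most $M$ of the items of positive type can be divided into batches, each having one item of each of the types $1,\dots,J$ for some $J\le M$. By Lemma~\ref{lem:staircase}, all but $O_M(1)$ of the items of positive type can then be arranged in groups whose types sum to $M$.

Each group has total size between $1/q$ and $2/q$, so the number $G$ of groups is at most $q$. Rounding $w_i$ down to a multiple of $h$ loses at most $\min\{w_i,h\}$, and thus
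\[ G/q\ge1-\sum_i\min\{w_i,h\}-O_M(p). \]
Let $u=\sqrt{hp}$. At most $1/u$ items are larger than $u$. Since $\sum_{j\ge i}w_j=w_i(n-i+1)/k\le w_i/p$, the other items have total size at most $u/p$. Hence $\sum_i\min\{w_i,h\}\le h/u+u/p=2\sqrt{h/p}$.

Put the groups in different bins, and add the unused items one at a time to a bin of least load. No load exceeds $2/q$, and at most $q-G$ loads are below $1/q$. Therefore
\[ \sum_c\Big(f_c-\frac1q\Big)^2\le\frac1q\sum_c\Big|f_c-\frac1q\Big|\le\frac2q\Big(1-\frac Gq\Big)\le\Big(\frac{4}{\alpha\sqrt{\alpha M}}+o(1)\Big)p . \]
As $M$ was arbitrary, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}

\begin{proof}
For the upper bound, give each set $A$ the colour $g(\min A)$, with $g$ from Lemma~\ref{lem:packing}. If $i<j$, a set with least element $j$ is disjoint from exactly $\binom{n-k-i}{k-1}=w_i(n-k)D_n$ sets with least element $i$. By \eqref{eq:wi} we have $w_i(n-k)\le w_i(n)/(1-p)$. The proportion of edges that are monochromatic is therefore at most
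\[ \frac1{1-p}\Big(\sum_cf_c^2-\sum_iw_i^2\Big)=\frac1{1-p}\Big(\frac1q-\sum_iw_i^2+o(p)\Big)=\frac1q-\sum_iw_i^2+o(p), \]
where the last step uses $q\to\infty$.

For the lower bound, apply Corollary~\ref{cor:partition} to the classes $\mc F_1,\dots,\mc F_q$ of any colouring, with $L=1/q$. Since $w_i\le p\le L$, we have $\phi_L(w_i)=w_i^2$, and so
\[ \sum_c\sigma(\mc F_c)\ge\frac1q-\sum_iw_i^2-o(p). \]
The theorem now follows from \eqref{eq:squares}.
\end{proof}

\subsection{The structure of near-optimal colourings}

We obtain Theorem~\ref{thm:structure} by examining when the majorisation step is nearly tight.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Lemma~\ref{lem:stars} to the colour classes, with $L=1/q$ and with $\ep$ tending to zero sufficiently slowly. Write $a_{c,i}=\mu(\mc F_c^i)\le L$ and $u_i=\sum_ca_{c,i}$, and order $[n]$ so that the $u_i$ are non-increasing. Comparing the bound from the lemma with Theorem~\ref{thm:few}, we find that
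\[ \sum_iw_i^2-\sum_{c,i}a_{c,i}^2=\sum_i(w_i-u_i)^2+2\sum_iu_i(w_i-u_i)+\sum_i\Big(u_i^2-\sum_ca_{c,i}^2\Big) \]
is at most $o(p)$. The middle sum on the right is non-negative by \eqref{eq:major}. Let $g(i)$ be a colour $c$ maximising $a_{c,i}$, and put $\mc G_i=\mc F_{g(i)}^i$ and $b_i=\mu(\mc G_i)$. Then $u_i^2-\sum_ca_{c,i}^2\ge u_i(u_i-b_i)\ge(u_i-b_i)^2$. It follows that $\sum_i(w_i-b_i)^2=o(p)$.

Fix an integer $M$, let $\ell=\lfloor1/(Mp)\rfloor$, and let $t_j=\min\{j\ell,n\}$ for $1\le j\le M^2$. The sets that meet $[t_j]$ but lie outside $\bigcup_{i\le t_j}\mc G_i$ have measure $\sum_{i\le t_j}(w_i-b_i)$, which is $o(1)$ by the Cauchy--Schwarz inequality. Discard these sets for every $j$. Discard also the sets that miss $[t_{M^2}]$, which have measure at most $e^{-M}+o(1)$. Finally, discard the sets whose two least elements differ by at most $\ell$. In a random $k$-set this difference has the same distribution as the least element, so these sets have measure at most $p\ell\le1/M$.

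Let $A$ be a remaining set, and take the least $j$ for which $A$ meets $[t_j]$. Then $A\cap[t_j]=\{\min A\}$, so $A\in\mc G_{\min A}$ and $A$ has colour $g(\min A)$. Since $M$ was arbitrary, the theorem follows.
\end{proof}

\section{Supersaturation for many colours}\label{sec:many}

When $q$ is much larger than $n/k$, the error term in Corollary~\ref{cor:partition} exceeds the quantity we are trying to estimate. We shall therefore first remove colours and elements in pairs until only $O(x/k)$ colours remain on a ground set of size $x$. For proper colourings, the reduction that deletes a star together with its centre is familiar; see~\cite{ABBCI,KK2}. Here the colour classes need not be contained in stars, so we must also account for the sets that a deleted colour leaves behind.

\subsection{Tools}

The first lemma finds the element to be removed.

\begin{lemma}\label{lem:centre}
Suppose that $p\le1/100$, and that $\mc F\subseteq\binom Xk$ satisfies $f\ge100p^2$ and $\sigma(\mc F)\le f^2/2$. Then $\delta_i>f/(10p)$ for some $i\in X$.
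\end{lemma}

\begin{proof}
Lemma~\ref{lem:spectral} gives $pV(\mc F)\ge f^2/2-4p^2f\ge0.46f^2$. Let $u=\ln(1/(10p))\ge2$, so that $\ln(1/f)\le2u$. If every $\delta_i$ were at most $\eta=f/(10p)$, then Lemma~\ref{lem:levelone} would give $pV(\mc F)\le\frac{f^2}{10}\cdot\frac{2u}{u-1}\le0.4f^2$, a contradiction.
\end{proof}

The second lemma will show that nearly all the sets left behind lie in many monochromatic edges. We need this for the sets inside a prescribed part $Y$ of the ground set, which may form a tiny proportion of all sets. The proof is an exponential martingale argument in the style of Freedman~\cite{Fre}.

\begin{lemma}\label{lem:outside}
Let $Y\subseteq Z$ be sets of sizes $y$ and $z$, with $y\ge100k$ and $k^2(1/y-1/z)\le1$. Let $\mc G\subseteq\binom{Z}{k-1}$ have measure $\gamma\ge Rk/z$, where $R\ge3600$. Then the proportion of sets $A\in\binom Yk$ that are disjoint from fewer than $\frac\gamma2\binom{z-k}{k-1}$ members of $\mc G$ is at most $(22k/y)^{R/16}$.
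\end{lemma}

\begin{proof}
Choose distinct elements $a_1,\dots,a_k$ of $Y$ uniformly at random, one at a time. Let $Y_t$ and $Z_t$ be obtained from $Y$ and $Z$ by deleting $a_1,\dots,a_t$, and let $h_t$ be the proportion of $\binom{Z_t}{k-1}$ that lies in $\mc G$. Thus $h_0=\gamma$, and we must bound the probability that $h_k<\gamma/2$.

Condition on $a_1,\dots,a_t$, where $t<k$, and suppose that $h_t\ge\gamma/2$. Let $p_t=(k-1)/(z-t)$. For $a\in Z_t$, let $\delta_a$ be the proportion of the $(k-1)$-subsets of $Z_t$ containing $a$ that lie in $\mc G$. If $a_{t+1}=a$, then $h_t=p_t\delta_a+(1-p_t)h_{t+1}$, that is,
\[ h_{t+1}=(1-\xi_a)h_t,\qquad\text{where}\quad\xi_a=\frac{p_t}{1-p_t}\cdot\frac{\delta_a-h_t}{h_t}. \]
Put $\eta=4/R\le1/900$. We have $p_t/(1-p_t)^2\le2k/z$, and the first part of Lemma~\ref{lem:spectral} gives $p_t\sum_a(\delta_a-h_t)^2\le h_t$. Hence
\[ |\xi_a|\le\eta,\qquad\sum_{a\in Z_t}\xi_a^2\le\eta\qquad\text{and}\qquad\sum_{a\in Z_t}\xi_a=0 . \]
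Let $\xi=\xi_{a_{t+1}}$. Since $a_{t+1}$ is uniform in $Y_t$, we have $\E\xi^2\le2\eta/y$. By the Cauchy--Schwarz inequality,
\[ \E\xi=\frac{1}{y-t}\sum_{a\in Z_t}\xi_a\Big(\mathbf 1_{Y_t}(a)-\frac{y-t}{z-t}\Big)\le\sqrt{\eta\Big(\frac1{y-t}-\frac1{z-t}\Big)}\le\frac{2\sqrt\eta}{k}. \]

Define $\zeta_{t+1}=-\ln(1-\xi)$ if $h_0,\dots,h_t\ge\gamma/2$, and $\zeta_{t+1}=0$ otherwise. In the first case $\zeta_{t+1}\le\xi+\xi^2$ and $|\zeta_{t+1}|\le2|\xi|$. So in either case, conditionally on the past,
\[ \zeta_{t+1}\le2\eta,\qquad\E\zeta_{t+1}\le\frac{3\sqrt\eta}{k}\le\frac1{10k}\qquad\text{and}\qquad\E\zeta_{t+1}^2\le\frac{8\eta}{y}. \]
Choose $\lambda>0$ with $e^{2\lambda\eta}=y/(8k)$. Applying \eqref{eq:bennett} at each step, with $2\eta$ in place of $\eta$, we get
\[ \E\exp\Big(\lambda\sum_{t=1}^k\zeta_t\Big)\le\exp\Big(\frac\lambda{10}+\frac{2ke^{2\lambda\eta}}{\eta y}\Big)=\exp\Big(\frac\lambda{10}+\frac1{4\eta}\Big). \]
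If $h_k<\gamma/2$, then $\sum_t\zeta_t>\ln2>0.6$. By Markov's inequality, this has probability at most
\[ \exp\Big(-\frac\lambda2+\frac1{4\eta}\Big)=\Big(\frac{8ek}{y}\Big)^{1/(4\eta)}\le\Big(\frac{22k}{y}\Big)^{R/16}.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

\begin{proof}
Let $d=n-q$ and
\[ \tau=\frac{qk^2}{nd}=k^2\Big(\frac1d-\frac1n\Big)=o(1). \]
Since $q\ge n/k$, we have $k/d\le\tau$ and $d\le\nu\le n$. The integer $s=\nu-d$ satisfies $\nu/k-1<s\le\nu/k$, and in particular tends to infinity.

For the upper bound, use a separate colour for the sets with least element $i$, for each $i\le n-\nu$. This creates no monochromatic edges, and leaves $s$ colours for a copy of $KG(\nu,k)$. By Theorem~\ref{thm:few},
\[ m(n,k,q)\le m(\nu,k,s)=(1+o(1))\frac{k(k-1)}{(2k-1)\nu}E_\nu . \]

For the lower bound, fix an optimal colouring and let $n$ be large. By the upper bound, there are at most $T=kE_\nu/\nu$ monochromatic edges. Let
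\[ x_0=\min\big\{n,\lceil(1+1000/k)\nu\rceil\big\}. \]
We record two estimates for $x_0<x\le n$. Writing $x=(1+u/k)\nu$ with $u\ge1000$, we have $x-d\le(1+u)\nu/k$ and $(x/\nu)^k\ge(1+u/2)^2$. As $N_x/N_\nu$ and $D_x/D_\nu$ are both at least $(x/\nu)^k$, it follows that
\begin{equation}\label{eq:growth}
\frac{E_x}{E_\nu}\ge\frac{D_x}{D_\nu}\ge\frac{250k(x-d)}{\nu}.
\end{equation}
Moreover, $k^2(1/d-1/x)\le\tau$, which can be rewritten as
\begin{equation}\label{eq:tau}
\frac{x^2}{k^2(x-d)}\ge\frac{x}{\tau d}\ge\frac1\tau .
\end{equation}

We now construct sets $[n]=X_n\supset X_{n-1}\supset\dots\supset X_{x_0}$ with $|X_x|=x$. In passing from $X_x$ to $X_{x-1}$, we delete an element $i_x$ and \emph{retire} a new colour $c_x$. These will be chosen so that the family
\[ \mc G_x=\Big\{B\in\binom{X_{x-1}}{k-1}:B\cup\{i_x\}\text{ has colour }c_x\Big\} \]
has measure
\begin{equation}\label{eq:link}
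\gamma_x\ge\frac{x}{40k(x-d)} .
\end{equation}

Suppose that we have reached $X_x$, where $x_0\le x\le n$. At this point $n-x$ colours are retired, and we call the other $x-d$ colours \emph{active}. Say that a set $A\in\binom{X_x}{k}$ is \emph{costly} if its colour is retired, and it is disjoint from at least $3kD_\nu/\nu$ sets of the same colour that are not contained in $X_x$.

\begin{claim}\label{clm:costly}
All but $o(N_x)$ of the sets in $\binom{X_x}{k}$ with a retired colour are costly, uniformly in $x$.
\end{claim}

\begin{proof}
For each $x<t\le n$, apply Lemma~\ref{lem:outside} to $\mc G_t$, with $Y=X_x$ and $Z=X_{t-1}$. The conditions on $Y$ and $Z$ hold because $d\le x\le t-1\le n$. By \eqref{eq:tau} and \eqref{eq:link}, we may take $R=t/(80\tau d)$. Thus, apart from a proportion of at most $(22k/d)^{3t/d}$, every $A\in\binom{X_x}{k}$ is disjoint from at least
\[ \frac{\gamma_t}{2}\binom{t-1-k}{k-1}\ge\frac{\gamma_t}{2}\cdot\frac{kD_t}{t}\ge\frac{D_t}{80(t-d)}\stackrel{\eqref{eq:growth}}{\ge}\frac{3kD_\nu}{\nu} \]
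sets of colour $c_t$ containing $i_t$.

It remains to sum the exceptional proportions over $t$. For each $j\ge1$, at most $\min\{q,d\}\le2qd/n=2\tau(d/k)^2$ of the values of $t$ have $\lfloor t/d\rfloor=j$. The sum is therefore at most
\[ 2\tau\Big(\frac dk\Big)^2\sum_{j\ge1}\Big(\frac{22k}{d}\Big)^{3j}=O\Big(\frac{\tau k}{d}\Big)=o(1).\qedhere \]
\end{proof}

This shows that the retired colours cover few sets, which lets the process continue.

\begin{claim}\label{clm:continue}
If $x>x_0$, then there are an active colour $c_x$ and an element $i_x\in X_x$ satisfying \eqref{eq:link}.
\end{claim}

\begin{proof}
Each costly set lies in at least $3kD_\nu/\nu$ monochromatic edges having only one end in $\binom{X_x}{k}$. Hence there are at most $T\nu/(3kD_\nu)=N_\nu/6$ costly sets. By Claim~\ref{clm:costly}, the active colours cover at least half of $\binom{X_x}{k}$.

Restrict the active classes to $\binom{X_x}{k}$, and consider those of measure at least $\frac1{4(x-d)}$. They have total measure at least $1/4$, so the squares of their measures sum to at least $\frac1{16(x-d)}$. By \eqref{eq:growth}, their values of $\sigma$ sum to at most $T/E_x\le\frac1{250(x-d)}$. One of these classes $\mc F$ must therefore satisfy $\sigma(\mc F)\le f^2/2$. By \eqref{eq:tau} we also have $f\ge\frac{1}{4(x-d)}\ge100p^2$, where $p=k/x$. Let $c_x$ be the colour of $\mc F$, and let $i_x$ be the element given by Lemma~\ref{lem:centre}. Then $\gamma_x=\delta_{i_x}>f/(10p)$, which gives \eqref{eq:link}.
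\end{proof}

So the process reaches $X_{x_0}$, and from now on $x=x_0$. Since $0\le x-\nu=O(\nu/k)$, we have $N_x=O(N_\nu)$. Also $D_t/N_t=\prod_{l=0}^{k-1}(1-\frac k{t-l})$, and the logarithm of this product has derivative $O(k^2/\nu^2)$ for $t\ge\nu$. Hence $D_x/N_x=(1+o(1))D_\nu/N_\nu$. Setting
\[ L=w_{x-\nu+1}(x)=\frac{kN_\nu}{\nu N_x}\le\frac kx, \]
we deduce that
\begin{equation}\label{eq:compare}
E_x=O(E_\nu),\qquad2LE_x=(1+o(1))\frac{kD_\nu}{\nu}N_x,\qquad L^2E_x=(1+o(1))\frac{k^2}{\nu^2}E_\nu .
\end{equation}

Let $\beta N_x$ be the number of costly sets. By Claim~\ref{clm:costly}, the $x-d$ active classes have total measure $1-\beta-o(1)$ in $\binom{X_x}{k}$. We count the edges inside these classes by Corollary~\ref{cor:partition}, and add the monochromatic edges that leave $\binom{X_x}{k}$ from costly sets. Using \eqref{eq:compare}, this gives
\begin{align*}
m(n,k,q)&\ge E_x\Big(2L(1-\beta)-(x-d)L^2-\sum_i\phi_L(w_i(x))\Big)+\frac{3kD_\nu}{\nu}\beta N_x-o(T)\\
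&\ge E_x\Big(\sum_i\big(2Lw_i(x)-\phi_L(w_i(x))\big)-(x-d)L^2\Big)-o(T).
\end{align*}
For $i\le x-\nu$ we have $w_i(x)\ge L$, so the $i$th summand equals $L^2$. The remaining weights are $w_{x-\nu+j}(x)=\frac{\nu L}{k}w_j(\nu)\le L$, for $1\le j\le\nu$. By \eqref{eq:squares} and \eqref{eq:compare}, and since $s=(1+o(1))\nu/k$,
\begin{align*}
m(n,k,q)&\ge L^2E_x\Big(\frac{2\nu}{k}-\frac{\nu^2}{k^2}\sum_jw_j(\nu)^2-s\Big)-o(T)\\
&=\frac{k^2}{\nu^2}E_\nu\Big(\frac\nu k-\frac{\nu}{2k-1}\Big)-o(T)=(1-o(1))\frac{k(k-1)}{(2k-1)\nu}E_\nu .
\end{align*}
This matches the upper bound.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:few} and~\ref{thm:many}, together with \eqref{eq:eig} for bounded $q$, determine $m(n,k,q)$ asymptotically whenever $qk^2=o(n(n-q))$. We end with three questions that they do not answer.

\subsection{A bounded number of colours}

For fixed $q$ we do not obtain the second-order term, because Lemma~\ref{lem:levelone} is too weak for classes of constant measure. When $q=2$ and $k$ is fixed, this term is governed by the largest sum of squared degrees in a family of given size, which Lebedev~\cite{Leb} recently determined for large $n$. Are lexicographic colourings optimal to second order for every fixed $q\ge3$?

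\subsection{Larger uniformities}

We expect Theorem~\ref{thm:many} to hold under the weaker assumption $k=o(n-q)$. Our argument needs an average active class to have measure much larger than $p^2$. At that scale one meets intersecting families such as $\{A:|A\cap[3]|\ge2\}$, and deleting a single element leaves a constant fraction of such a family behind at no cost. A similar barrier occurs for proper colourings: Kiselev and Kupavskii~\cite{KK2} showed that for $k\ge3$ and $n=2(k-1)^2$ there are optimal proper colourings in which no class is contained in a star.

\subsection{Close to the chromatic number}

Our theorems say nothing when $n-q=O(k)$, and in particular they do not address the case $q=n-2k+1$ raised in~\cite{KK1}. Our proofs use no topology, whereas any positive lower bound in that case, valid for all $n$ and $k$, would contain Lov\'asz's theorem.

\end{document}
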